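\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Qu}[thm]{Question}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}
\title{Gersten-type conjecture for semilocal rings of normal crossing and Stanley--Reisner singularities}
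\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a simple normal crossing variety in characteristic $p>0$ and $\lambda^n_{Y,r}$ Sato's logarithmic Hodge--Witt sheaf. Sakagaito proved the Gersten-type conjecture for $\lambda^n_{Y,r}$ over the henselian local rings of $Y$. We prove it over the local rings themselves, and over all semilocal rings if $n\geq1$. The semilocal and henselian statements extend to Cohen--Macaulay varieties which are \'etale locally unions of coordinate subspaces, provided that the local monodromy of the branches is prime to $p$. The monodromy condition is necessary for normal crossing varieties, and given that condition the Cohen--Macaulay property is necessary too. We also determine the fields over which the conjecture holds for $\mu_l^{\otimes n}$ on all local rings of simple normal crossing varieties. As an application we obtain a Zariski-local relative Gersten-type theorem for $p$-adic \'etale Tate twists.
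\end{abstract}

\section{Introduction}

Let $X$ be a noetherian scheme of finite dimension and $\cG$ a sheaf, or a complex of sheaves in non-negative degrees, on $X_{\et}$. The $u$-th row of the coniveau spectral sequence
\begin{equation}\label{coniv}
E_1^{s,u}=\bigoplus_{x\in X^{(s)}}\HO^{s+u}_x(X_{\et},\cG)\Rightarrow \HO^{s+u}_{\et}(X,\cG),
\end{equation}
preceded by the edge map, is the Cousin complex
\begin{equation}\label{cousin}
0\to\HO^u_{\et}(X,\cG)\to\bigoplus_{x\in X^{(0)}}\HO^u_x(X_{\et},\cG)\to\bigoplus_{x\in X^{(1)}}\HO^{u+1}_x(X_{\et},\cG)\to\cdots.
\end{equation}
We place $\HO^u_{\et}(X,\cG)$ in degree $-1$ and write $\D^{s,u}(X,\cG)$ for the cohomology of (\ref{cousin}) in degree $s\geq-1$. The \textbf{Gersten-type conjecture} holds for $\cG$ over $X$ if all these groups vanish. For smooth varieties, it is due to Bloch--Ogus and Gabber for $\mu_l^{\otimes n}$ (\cite{BO}, \cite{CHK}), and to Gros--Suwa and Shiho for $W_r\Omega^n_{\log}$ (\cite{GS}, \cite{Sh}).

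A normal crossing variety $Y$ over a field $k$ is an equidimensional variety which is \'etale locally a union of coordinate hyperplanes. It is \emph{simple} if its irreducible components are smooth. When $\operatorname{char}k=p>0$, Sato \cite[Definition 3.1.1]{Sa1} introduced the \'etale sheaves
\[
\lambda^n_{Y,r}=\operatorname{Im}\Bigl(d\log:\mathbb{G}_{m,Y}^{\otimes n}\to\bigoplus_{x\in Y^{(0)}}i_{x*}W_r\Omega^n_{x,\log}\Bigr).
\]
Sakagaito \cite[Theorem 1.1 and Corollary 1.3]{Sak1} proved the Gersten-type conjecture for $\lambda^n_r$ and $\mu_l^{\otimes n}$ over the henselizations $\mathcal O^h_{Y,y}$. His proof uses that the higher cohomology of a henselian local ring is unchanged by restriction to a closed subscheme. Our first result removes the henselization.

\begin{thm}\label{A}(cf. \S\ref{equi})
Let $Y$ be a simple normal crossing variety over a field of characteristic $p>0$, and $r>0$. The Gersten-type conjecture holds for $\lambda^n_r$ over every local ring $\mathcal O_{Y,y}$ if $n\geq0$, and over every semilocal ring of $Y$ if $n\geq1$.
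\end{thm}

The theorem of \cite{Sak1} is stated without the word ``simple'', but its proof uses that the components are smooth, and some such hypothesis is needed. For example, at the origin of the curve $x^2+xy+y^2=0$ over $\bF_2$, the class of $\bF_4/\bF_2$ in $\HO^1_{\et}(\mathcal O^h_{Y,0},\lambda^0_1)$ is non-zero and vanishes at the generic point. We find the correct hypothesis, and at the same time allow more singularities.

\begin{defi}
For $\sigma\subset\{1,\dots,N\}$ let $\bA^\sigma\subset\bA^N_k$ be the subspace $T_i=0$ $(i\notin\sigma)$. For a simplicial complex $\Delta$ on $\{1,\dots,N\}$ put $V_\Delta=\bigcup_{\sigma\in\Delta}\bA^\sigma$. A \emph{chart} of a variety $Y$ is a pair of \'etale morphisms $Y\leftarrow U\to V_\Delta$. We call $Y$ a \emph{coordinate crossing variety} if it is covered by charts, and then define $\lambda^n_{Y,r}$ by the formula above.

The normalization $Y_0$ of such a variety is smooth, and is finite and unramified over $Y$. The points of its geometric fiber over $y\in Y$ are the \emph{branches} at $y$. Let $G_y$ be the group of permutations of the branches induced by the absolute Galois group of $\kappa(y)$. For a prime $\ell$, we say that $Y$ is
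\begin{itemize}
\item \emph{$\ell$-tame} if every $G_y$ has order prime to $\ell$;
\item \emph{$\ell$-Cohen--Macaulay} if it has pure dimension $d$ and is covered by charts such that
\begin{equation}\label{reisner}
\widetilde{\HO}{}^i(\lk_\Delta\sigma,\bF_\ell)=0\qquad(i<d-|\sigma|-1)
\end{equation}
whenever $\sigma\in\Delta$ and $\bA^\sigma$ meets the image of $U$. Here $\lk_\Delta\sigma$ is the link of $\sigma$.
\end{itemize}
\end{defi}

Reisner's theorem \cite[Theorem 1]{Re} says that, for $\ell=\operatorname{char}k$ and $Y$ of pure dimension $d$, a chart satisfies (\ref{reisner}) if and only if $U$ is Cohen--Macaulay. Applied over $\bF_\ell$, it also shows that normal crossing varieties are $\ell$-Cohen--Macaulay for all $\ell$. A normal crossing variety is $\ell$-tame if it is simple or if $\ell>\dim Y+1$.

\begin{thm}\label{B}(cf. \S\ref{equi})
Let $Y$ be an equidimensional coordinate crossing variety over a field of characteristic $p>0$. Let $Y'$ run through the connected varieties smooth over $Y$, and consider the following conditions.
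\begin{enumerate}
\item[(a)] $Y$ is Cohen--Macaulay and $p$-tame.
\item[(b)] The Gersten-type conjecture holds for $\lambda^n_r$ $(n\geq1,\ r>0)$ over all semilocal rings of all $Y'$.
\item[(c)] The Gersten-type conjecture holds for $\lambda^n_r$ $(n\geq0,\ r>0)$ over all henselian local rings of all $Y'$.
\end{enumerate}
Then (a) implies (b) and (c). If $Y$ is a normal crossing variety, or if $Y$ is $p$-tame, the three conditions are equivalent.
\end{thm}

The proof rests on a formula for the cohomology of (\ref{cousin}), which is valid whether or not this complex is exact. Let $Y_j$ be the $(j+1)$-fold fiber product of $Y_0$ over $Y$. For a semilocal or henselian local ring $A$ of $Y$ put $\spec A_j=Y_j\times_Y\spec A$. Every \'etale sheaf $\cF$ on smooth varieties has a natural extension $\cF_Y$ to $Y$, which for $W_r\Omega^n_{\log}$ is $\lambda^n_{Y,r}$.

\begin{thm}\label{C}(cf. \S\ref{comparison})
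Let $Y$ be $\ell$-Cohen--Macaulay and $\ell$-tame, and let $\cF$ satisfy Condition \ref{condF}. For every semilocal or henselian local ring $A$ of $Y$, the group $\D^{s,u}(A,\cF_Y)$ is the cohomology in degree $s$ of
\begin{equation}\label{cech}
0\to\HO^u_{\et}(A,\cF_Y)\to\HO^u_{\et}(A_0,\cF)\to\HO^u_{\et}(A_1,\cF)\to\cdots,
\end{equation}
where $\HO^u_{\et}(A_j,\cF)$ has degree $j$.
\end{thm}

For finite coefficients, including $\lambda^0_r=\bZ/p^r$, the henselian and Zariski answers differ.

\begin{thm}\label{Dthm}(cf. \S\ref{equi})
Let $Y$ be $\ell$-Cohen--Macaulay and $\ell$-tame. Put $M=\mu_{\ell^r}^{\otimes n}$ if $\ell\neq\operatorname{char}k$ and $M=\bZ/\ell^r$ otherwise.
\begin{enumerate}
\item The Gersten-type conjecture holds for $M$ over the henselian local rings of $Y$.
\item Suppose that $k(\mu_{\ell^r})/k$ is cyclic, which is automatic unless $\ell=2$, $r\geq3$ and $\operatorname{char}k=0$. For every semilocal ring $A$ of $Y$ and $s\geq-1$,
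\[
\D^{s,u}(A,M)=0\quad(u\neq0,1),\qquad \D^{s,1}(A,M)\simeq\D^{s+2,0}(A,M).
\]
The groups $\D^{s,0}(A,M)$ are finite and are computed by (\ref{cech}) with $u=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{E}
Let $l$ be a positive integer invertible in $k$, and $2^v$ the largest power of $2$ dividing $l$. The Gersten-type conjecture holds for $\mu_l^{\otimes n}$ over all local rings of all simple normal crossing varieties over $k$ if and only if $\mu_l^{\otimes n}$ is constant over $k$ and $k(\mu_{2^v})/k$ is cyclic.
\end{cor}

Finally, let $\mathfrak T_r(n)$ be Sato's $p$-adic \'etale Tate twist \cite[Definition 4.2.4]{Sa2}. In \cite[Theorem 1.5]{Sak1} the following sequence is treated for henselian local rings and $q\geq n+2$, with no condition on the residue field.

\begin{thm}\label{Fthm}(cf. \S\ref{mixed})
Let $B$ be a discrete valuation ring of mixed characteristic $(0,p)$ which has perfect residue field and contains the $p^r$-th roots of unity. Let $\mathfrak X$ be a semistable family over $B$ whose special fiber $Y$ is simple. For $y\in Y$ put $R=\mathcal O_{\mathfrak X,y}$ and $Z=\spec\mathcal O_{Y,y}$. Then
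\[
0\to\HO^q_Z(R_{\et},\mathfrak T_r(n))\to\bigoplus_{z\in Z^{(0)}}\HO^q_z(R_{\et},\mathfrak T_r(n))\to\bigoplus_{z\in Z^{(1)}}\HO^{q+1}_z(R_{\et},\mathfrak T_r(n))\to\cdots
\]
is exact for all $q$ and all $n\geq0$.
\end{thm}

Several ingredients come from earlier work. The resolution of $\lambda^n_{Y,r}$ by the strata of a simple normal crossing variety is Sato's \cite[Proposition 3.2.1]{Sa1}. The relation between Cousin complexes and depth goes back to \cite[Chapter IV]{Ha}, and Lemma \ref{dec} is a form of Deligne's d\'ecalage (cf. \cite{Pa}). Proposition \ref{symbols} is an analogue of Morrow's theorem on Zariski-local generation of $W_r\Omega^n_{\log}$ by symbols \cite{Mo}, and uses Hoobler's passage to an \'etale neighborhood in a smooth scheme \cite{Ho}. The case $t=1$ of Proposition \ref{lift}(2), and the use of flasque resolutions for it, are due to Saltman and Colliot-Th\'el\`ene--Sansuc (\cite{Sal}, \cite{CS2}).

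\subsection*{Notations}
A variety is a reduced separated scheme of finite type over $k$. A semilocal ring of a variety is the semilocalization of an affine open subset at finitely many points. A henselian local ring of a variety is the henselization of one of its local rings. The set of points of codimension $s$ of $X$ is $X^{(s)}$, and $\epsilon:X_{\et}\to X_{\Zar}$ is the change of sites. Differential forms are taken over the prime field. We often use that a noetherian affine $\bF_p$-scheme has $p$-cohomological dimension at most $1$ \cite[Expos\'e X, Th\'eor\`eme 5.1]{SGA4}.

\section{Cousin complexes and the normalization}

\subsection{The outline of the proof}
We resolve $\cF_Y$ by its values on the smooth varieties $Y_j$. A stratum of codimension $c$ has local cohomology $c$ degrees too low, but by (\ref{reisner}) it enters this resolution only in degree $c$. This gives Theorem \ref{C}. We then filter $Y$ by the number of branches and show that the augmented resolution has contractible graded pieces. The exactness of (\ref{cech}) is thereby reduced to lifting cohomology classes along surjections of semilocal rings, which is done in \S\ref{lifting}.

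\subsection{Comparison of the two complexes}\label{comparison}

Let $X$ and $\cG$ be as in the introduction. A bounded below complex $\cC$ of Zariski sheaves on $X$ is \emph{Cohen--Macaulay} if $\HO^i_x(X_{\Zar},\cC)=0$ for $x\in X^{(s)}$ and $i\neq s$. This property is stable under extensions.

\begin{lem}\label{dec}
Let $L$ represent $R\epsilon_*\cG$, and let $0=L_{-1}\subset L_0\subset\cdots$ be subcomplexes of $L$. Suppose that $L/L_u$ is acyclic in degrees $\leq u$ and that $\cC_u=(L_u/L_{u-1})[u]$ is Cohen--Macaulay for all $u\geq0$. Then in (\ref{coniv}) we have $E_1^{s,u}=0$ for $u<0$ and $E_2^{s,u}\simeq\HO^s_{\Zar}(X,\cC_u)$ for $u\geq0$.
\end{lem}
\begin{proof}
Let $x\in X^{(s)}$. The complex $L_w/L_{w-1}$ has local cohomology at $x$ only in degree $s+w$, and $L/L_w$ has none in degrees $\leq w$. Hence $\HO^i_x(L_{u-1})=0$ for $i\geq s+u$, and $\HO^i_x(L/L_u)=0$ for $i\leq s+u$. The second vanishing for $u=-1$ is the first claim. For $u\geq0$ we get isomorphisms
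\[
\HO^{s+u}_x(L)\xleftarrow{\ \sim\ }\HO^{s+u}_x(L_u)\xrightarrow{\ \sim\ }\HO^s_x(\cC_u).
\]
They identify the $u$-th row of (\ref{coniv}) with the only non-zero row of the coniveau spectral sequence of $\cC_u$.
\end{proof}

\begin{rem}\label{CMrem}
(1) The Gersten-type conjecture holds for $\cG$ over all local rings of $X$ if and only if all $R^u\epsilon_*\cG$ are Cohen--Macaulay. For sufficiency take $L_u=\tau_{\leq u}L$. Conversely, if the conjecture holds, (\ref{cousin}) sheafifies to a flasque resolution of $R^u\epsilon_*\cG$ whose $s$-th term is a sum of direct images from points of codimension $s$.

(2) Write a henselian local ring $A$ of a variety $Y$ as the filtered colimit of local rings $A'$ of \'etale $Y$-varieties. Then the Cousin complex of $A$ is the colimit of those of the $A'$. Indeed, its terms are sums over $x\in Y^{(s)}$ of cohomology groups of the fiber over $x$ with coefficients in $Ri_x^!\cG$.
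\end{rem}

\begin{cond}\label{condF}
The \'etale sheaf $\cF$ on the category of smooth $k$-varieties is killed by a power of $\ell$, and the Gersten-type conjecture holds for it over all semilocal rings of smooth $k$-varieties.
\end{cond}

This holds for $\mu_{\ell^r}^{\otimes n}$ with $\ell\neq\operatorname{char}k$, and for $W_r\Omega^n_{\log}$ with $\ell=p$ and $k$ perfect (\cite{GS}, \cite[Theorems 5.1.10, 6.2.5 and \S7]{CHK}). Perfectness is not needed. By \cite[Theorem 4.1]{Sh} the conjecture holds over all regular local $\bF_p$-algebras. So over a semilocal ring it is a statement about the Zariski cohomology of $R^u\epsilon_*W_r\Omega^n_{\log}$, and this passes to filtered colimits of semilocal rings of smooth $\bF_p$-varieties.

Let $Y$ be a coordinate crossing variety and $a_j:Y_j\to Y$ the projection. For $Y=V_\Delta$ we have
\[
Y_j=\coprod\bA^{\sigma_0\cap\dots\cap\sigma_j},
\]
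where $\sigma_0,\dots,\sigma_j$ run through the facets (maximal faces) of $\Delta$. Hence $Y_j$ is always smooth. For any \'etale sheaf $\cF$ on smooth varieties we form the \v Cech complex $\cG^j=a_{j*}\cF$ $(j\geq0)$ and put
\[
\cF_Y=\operatorname{Ker}(\cG^0\to\cG^1).
\]
A morphism from a smooth variety to $Y$ lifts to $Y_0$ \'etale locally, and two lifts define a morphism to $Y_1$. So sections of $\cF_Y$ pull back canonically to all smooth varieties over $Y$, and $\cF_Y$ is contravariant in $Y$.

For $\tau\in\Delta$ let $I_\tau$ be the set of facets containing $\tau$.

\begin{lem}\label{local}
Let $\bar y$ be a geometric point of $\bA^N$ and $\Lambda$ the stalk of $\cF$ at $\bar y$. There is a decomposition $\Lambda=\bigoplus_{\tau\subset\{1,\dots,N\}}\Lambda_\tau$, functorial in $\cF$, such that for every $Y=V_\Delta$ restriction gives identifications
\[
(\cF_Y)_{\bar y}=\Lambda\Big/\bigoplus_{\tau\notin\Delta}\Lambda_\tau,\qquad
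\cG^j_{\bar y}=\bigoplus_{\tau\in\Delta}\Map(I_\tau^{j+1},\Lambda_\tau).
\]
Consequently, on every coordinate crossing variety $\cG^\bullet$ is a resolution of $\cF_Y$, and the functor $\cF\mapsto\cF_Y$ is exact.
\end{lem}
\begin{proof}
Let $\rho$ be the set of $i$ with $T_i(\bar y)\neq0$. For $i\notin\rho$, the projection which replaces the $i$-th coordinate by $0$ fixes $\bar y$. These projections induce commuting idempotents $e_i$ of $\Lambda$. Put
\[
\Lambda_\tau=\prod_{i\in\tau\setminus\rho}(1-e_i)\prod_{i\notin\tau}e_i\cdot\Lambda
\]
if $\tau\supset\rho$, and $\Lambda_\tau=0$ otherwise. Since $\bA^\sigma$ is a retract of $\bA^N$, restriction to $\bA^\sigma$ is the projection onto $\bigoplus_{\tau\subset\sigma}\Lambda_\tau$. This gives the formula for $\cG^j_{\bar y}$. The rest follows because $\Map(I_\tau^{\bullet+1},\Lambda_\tau)$ is a resolution of $\Lambda_\tau$.
\end{proof}

If $\cF$ is a finite Galois module $M$ over $k$, all $e_i$ are the identity, so $\cF_Y=M$. If $\cF=W_r\Omega^n_{\log}$, then $\cF_Y$ is a subsheaf of $\bigoplus_{x\in Y^{(0)}}i_{x*}W_r\Omega^n_{x,\log}$ which contains the symbols of units. Its stalks are quotients of $\Lambda$, so they are generated by such symbols. Thus $\cF_Y=\lambda^n_{Y,r}$.

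Suppose now that $Y$ has pure dimension $d$. The sections supported on the components of $Y_j$ of dimension $\leq d-c$ form a subcomplex of $\cG^\bullet$. These subcomplexes give a finite filtration which is split in each degree. In a chart,
\begin{equation}\label{graded}
\gr^c\cG^\bullet=\bigoplus_{\sigma\in\Delta,\ |\sigma|=d-c}\cF_{\bA^\sigma}\otimes K_\sigma^\bullet,
\end{equation}
where $K^j_\sigma\subset\Map(I_\sigma^{j+1},\bZ)$ consists of the functions supported on the tuples with $\sigma_0\cap\dots\cap\sigma_j=\sigma$. The quotient $\Map(I_\sigma^{\bullet+1},\bZ)/K_\sigma^\bullet$ is the ordered cochain complex of the nerve of the covering of $\lk_\Delta\sigma$ by its facets. The nerve theorem therefore gives
\begin{equation}\label{nerve}
\HO^j(K^\bullet_\sigma\otimes\bF_\ell)\simeq\widetilde{\HO}{}^{j-1}(\lk_\Delta\sigma,\bF_\ell).
\end{equation}
If $\bA^\sigma$ meets the image of the chart, the link has dimension $c-1$. So (\ref{reisner}) says that (\ref{nerve}) vanishes for $j\neq c$.

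\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1.} Let $a:W\to Y$ be finite with $W$ smooth, and put $\mathcal H^u=R^u\epsilon_*\cF_W$. For a semilocal ring $A$ of $Y$, the base change $W_A$ is the spectrum of a semilocal ring of $W$. By Condition \ref{condF} and Remark \ref{CMrem}(1), $\mathcal H^u$ is acyclic on $W_A$, with sections $\HO^u_{\et}(W_A,\cF)$. Hence $R^u\epsilon_*(a_*\cF)=Ra_*\mathcal H^u$, and this sheaf is acyclic on $\spec A$.

If $W$ has pure dimension $d-c$ and $x\in Y^{(s)}$, then
\[
\HO^i_x(Y_{\Zar},R^u\epsilon_*a_*\cF)=\bigoplus_{w\mapsto x}\HO^i_w(W_{\Zar},\mathcal H^u)
\]
vanishes for $i\neq s-c$. As this holds for all $u$, the Leray spectral sequence identifies the group for $i=s-c$ with $\HO_x^{s-c+u}(Y_{\et},a_*\cF)$.

\emph{Step 2.} Let $\cC_u$ be the complex with terms $R^u\epsilon_*\cG^j$. We claim that it is Cohen--Macaulay. It inherits the filtration of $\cG^\bullet$, so it suffices to treat $\gr^c\cC_u$. By Step 1, for $x\in Y^{(s)}$ the group $\HO_x^{s-c+j}(Y_{\Zar},\gr^c\cC_u)$ is the $j$-th cohomology group of the complex
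\begin{equation}\label{row}
\HO_x^{s-c+u}(Y_{\et},\gr^c\cG^0)\to\HO_x^{s-c+u}(Y_{\et},\gr^c\cG^1)\to\cdots.
\end{equation}
We must show that (\ref{row}) is exact outside degree $c$.

Let $\mathcal O'$ be the finite \'etale local extension of $\mathcal O^h_{Y,x}$ with group $G_x$. Since $|G_x|$ is prime to $\ell$, the trace makes (\ref{row}) a direct summand of the corresponding complex for $\mathcal O'$. Over $\mathcal O'$, the normalization is a disjoint union of closed subschemes, which intersect in the same way as over the strict henselization. So the decomposition (\ref{graded}) holds over $\mathcal O'$. The complex for $\mathcal O'$ is thus a sum of complexes $N_\sigma\otimes K^\bullet_\sigma$, with $|\sigma|=d-c$ and $N_\sigma$ killed by a power of $\ell$. By (\ref{nerve}) and d\'evissage, these are exact outside degree $c$.

\emph{Step 3.} Let $\mathcal I^{j,\bullet}$ be the Godement resolution of $\cG^j$. Put
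\[
L=\operatorname{Tot}(\epsilon_*\mathcal I^{j,\bullet})_j,\qquad L_u=\operatorname{Tot}(\tau_{\leq u}\epsilon_*\mathcal I^{j,\bullet})_j.
\]
By Lemma \ref{local}, $L$ represents $R\epsilon_*\cF_Y$. Moreover $L/L_u$ is acyclic in degrees $\leq u$, and $L_u/L_{u-1}\simeq\cC_u[-u]$. For a semilocal ring $A$ of $Y$, Lemma \ref{dec} and Step 1 give
\[
E_2^{s,u}\simeq\HO^s_{\Zar}(A,\cC_u)=\HO^s\bigl(\HO^u_{\et}(A_\bullet,\cF)\bigr).
\]
For $s=0$ this is compatible with the maps from $\HO^u_{\et}(A,\cF_Y)$, since both sides embed into $\bigoplus_x\HO^u_{\et}(x,\cF)$, where $x$ runs through the generic points. This proves the semilocal case. The isomorphism is natural for \'etale morphisms, so the henselian case follows from Remark \ref{CMrem}(2).
\end{proof}

\subsection{A criterion for exactness}

\begin{prop}\label{crit}
Let $Y$ be an $\ell$-tame coordinate crossing variety, $A$ a semilocal or henselian local ring of $Y$, and $\cF$ as in Condition \ref{condF}. Suppose that
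\[
\HO^t_{\et}(Z_A,\cF_Z)\to\HO^t_{\et}(Z'_A,\cF_{Z'})
\]
is surjective for $t=u-1,u$ and for every closed immersion $Z'\to Z$ of coordinate crossing varieties finite over $Y$. Then (\ref{cech}) is exact.
\end{prop}
\begin{proof}
Let $Z_m\subset Y$ be the reduced closed subscheme of points with more than $m$ branches. In a chart it is given by the subcomplex $\{\tau:|I_\tau|>m\}$. Put $Y_{-1}=Y$. For $j\geq-1$, the scheme $Y_j\times_YZ_m$ is a coordinate crossing variety. Let $\cG^j_m$ be the direct image on $Y$ of $\cF_{Y_j\times_YZ_m}$.

By Lemma \ref{local}, the map of complexes $\cG^\bullet_{m-1}\to\cG^\bullet_m$ is surjective, and its kernel $\cN_m^\bullet$ has stalks
\begin{equation}\label{kernel}
(\cN^j_m)_{\bar y}=\bigoplus_{|I_\tau|=m}\Map(I_\tau^{j+1},\Lambda_\tau)\qquad(j\geq-1).
\end{equation}
We show that $\cN^\bullet_m$ is a contractible complex of sheaves.

Put $S=Z_{m-1}\setminus Z_m$ and $S_j=Y_j\times_YS$. In a chart, write $\bar\tau=\bigcap_{\sigma\in I_\tau}\sigma$. Then $S$ is the disjoint union of dense open subsets of the subspaces $\bA^{\bar\tau}$ with $|I_\tau|=m$. Over each of them $S_0$ is the trivial covering with set of sheets $I_\tau$. So $S$ is smooth and $S_0\to S$ is finite \'etale. Let $\mathcal M^j$ be the direct image of $\cF_{S_j}$ on $Y$. By Condition \ref{condF} with $u=0$, a section of $\cF$ on a smooth variety is determined on a dense open subset. Hence $\cN^\bullet_m\to\mathcal M^\bullet$ is injective.

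Over each connected component of $S$ choose a connected component of $S_0$, and let $S'$ be their union. The degree $e$ of $S'\to S$ is locally constant, and is prime to $\ell$ by tameness at the generic points of $S$. Restriction to $S'\times_SS_{j-1}\subset S_j$, followed by $e^{-1}$ times the trace to $S_{j-1}$, defines a contracting homotopy $h$ of $\mathcal M^\bullet$.

This homotopy preserves $\cN^\bullet_m$. Indeed, if $\Lambda_\tau\neq0$, the pull-back of $S\cap\bA^{\bar\tau}$ to the strict localization at $\bar y$ is irreducible. Over it, $S'$ consists of a set $I'\subset I_\tau$ of $e$ sheets. The $\tau$-summand of (\ref{kernel}) vanishes on the other pieces of $S$, and $h$ acts on it by
\[
(hf)(\sigma_1,\dots,\sigma_j)=e^{-1}\sum_{\sigma\in I'}f(\sigma,\sigma_1,\dots,\sigma_j)\in\Lambda_\tau.
\]

Now apply $\HO^u_{\et}(A,-)$ termwise. By hypothesis we obtain short exact sequences of complexes
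\[
0\to\HO^u_{\et}(A,\cN_m^\bullet)\to\HO^u_{\et}(A,\cG_{m-1}^\bullet)\to\HO^u_{\et}(A,\cG_m^\bullet)\to0,
\]
whose first terms are contractible. Since $\cG^\bullet_m=0$ for large $m$, the complex $\HO^u_{\et}(A,\cG_0^\bullet)$ is exact. This complex is (\ref{cech}).
\end{proof}

\section{Gersten-type conjecture}

\subsection{Lifting cohomology classes}\label{lifting}

For an $\bF_p$-algebra $C$ let $\Phi:\Omega^n_C\to\Omega^n_C/d\Omega^{n-1}_C$ be the inverse Cartier operator,
\[
\Phi(a\,db_1\wedge\dots\wedge db_n)=a^p(b_1\cdots b_n)^{p-1}db_1\wedge\dots\wedge db_n.
\]
A \emph{symbol} is the image under $d\log$ of a tensor product of units. The next lemma is well known.

\begin{lem}\label{smoothsym}
Let $R$ be a semilocal ring of a smooth variety over an infinite field of characteristic $p$, and $n\geq1$. If $\omega\in\Omega^n_R$ and $\Phi\omega\equiv\omega$ modulo exact forms, then $\omega$ is a sum of symbols.
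\end{lem}
\begin{proof}
We may assume that $R$ is a domain with fraction field $F$. The Gersten complex
\[
K^M_n(R)\to K_n^M(F)\xrightarrow{\partial}\bigoplus K^M_{n-1}(\kappa(x))\xrightarrow{\partial}\cdots
\]
is exact (\cite{EM}, \cite[Theorem 6.1]{Ro}). For any field of characteristic $p$, $d\log$ identifies $K^M_n/p$ with the kernel of $\Phi-1$ \cite[Theorem 2.1]{BK}, and $K^M_n$ has no $p$-torsion \cite{Iz}.

Thus $\omega=d\log\alpha$ with $\alpha\in K^M_n(F)$. The residues of $\omega$ vanish, so $\partial\alpha=p\beta$ for some $\beta$. Then $\partial\beta=0$, so $\beta=\partial\gamma$. The element $\alpha-p\gamma$ comes from $K^M_n(R)$ and maps to $\omega$.
\end{proof}

\begin{prop}\label{symbols}
Let $C$ be a semilocal ring of a coordinate crossing variety $Z$ over an infinite field of characteristic $p$. For $n\geq1$, the group $\HO^0_{\et}(C,\lambda^n_r)$ is generated by symbols of units of $C$.
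\end{prop}
\begin{proof}
On smooth varieties there is an exact sequence
\[
0\to W_{r-1}\Omega^n_{\log}\to W_r\Omega^n_{\log}\to\Omega^n_{\log}\to0,
\]
whose first map sends a symbol to $p$ times that symbol \cite[\S2]{Sh}. By Lemma \ref{local} and induction on $r$, we may assume $r=1$.

Let $C_0$ be the normalization of $C$ and $J=\operatorname{Ker}(\Omega^n_C\to\Omega^n_{C_0})$. We need three facts.
\begin{enumerate}
\item[(i)] Every element of $\HO^0_{\et}(C,\lambda^n_1)\subset\Omega^n_{C_0}$ comes from $\Omega^n_C$.
\item[(ii)] An element of $\Omega^n_C$ which becomes exact in $\Omega^n_{C_0}$ lies in $J+d\Omega^{n-1}_C$.
\item[(iii)] $\Phi(J)=0$.
\end{enumerate}
Apply Lemma \ref{local} to $\cF=\Omega^n$ and $\cF'=d\Omega^{n-1}$. It shows that the maps $\Omega^n_Z\to\cF_Z$ and $d:\Omega^{n-1}_Z\to\cF'_Z$, defined on K\"ahler differentials, are surjective. They are maps of quasi-coherent modules, where in the second case $\mathcal O_Z$ acts through Frobenius. So they are surjective on sections over $C$, which gives (i) and (ii).

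The modules $J$ and $\Omega^n/d\Omega^{n-1}$ are quasi-coherent in the same sense and commute with \'etale base change. So (iii) can be checked on $V_\Delta$. There $J$ is spanned by the images of the forms
\[
\xi=T^{\mathbf a}\,\alpha\wedge\bigwedge_{i\in\tau}d\log T_i,\qquad \alpha\in\Omega_k^{n-|\tau|},\quad\tau\subset\operatorname{supp}(\mathbf a)\notin\Delta.
\]
The class $\Phi\xi$ is represented by $T^{(p-1)\mathbf a}$ times a form of the same shape, and $T^{(p-1)\mathbf a}=0$ on $V_\Delta$. This proves (iii).

Let $\omega\in\HO^0_{\et}(C,\lambda^n_1)$, and lift it to $\omega_1\in\Omega^n_C$ by (i). By (ii), $\Phi\omega_1-\omega_1$ is represented by some $\eta\in J$. By (iii), $\omega_2=\omega_1+\eta$ is a lift of $\omega$ with $\Phi\omega_2\equiv\omega_2$.

Write $C=R/I$ with $R$ a semilocal ring of an affine space, and lift $\omega_2$ to $\omega_3\in\Omega^n_R$. Since $dI\wedge\Omega^{n-1}_R\subset I\Omega^n_R+d\Omega^{n-1}_R$, and since $R$ is additively generated by units, we can write
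\[
\Phi\omega_3-\omega_3\equiv\sum_i f_i\theta_i
\]
with $f_i\in I$ and symbols $\theta_i$. The \'etale $R$-algebra $R[b_i]/(b_i^p-b_i-f_i)$ maps onto $C$ by $b_i\mapsto0$. Let $R'$ be its semilocalization at the closed points of $\spec C$. The form $\omega_4=\omega_3-\sum b_i\theta_i\in\Omega^n_{R'}$ restricts to $\omega_2$ and satisfies $\Phi\omega_4\equiv\omega_4$. By Lemma \ref{smoothsym} it is a sum of symbols, and hence so is $\omega$.
\end{proof}

\begin{prop}\label{lift}
Let $Z'\to Z$ be a closed immersion of coordinate crossing varieties, $C$ a semilocal ring of $Z$ and $C'$ the corresponding quotient of $C$. The map $\HO^t_{\et}(C,\cF_Z)\to\HO^t_{\et}(C',\cF_{Z'})$ is surjective in the following cases:
\begin{enumerate}
\item $\cF=W_r\Omega^n_{\log}$ with $n\geq1$, and $t$ is arbitrary;
\item $\cF=\mu_m^{\otimes n}$ with $m=\ell^r$ invertible in $k$ and $k(\mu_m)/k$ cyclic, and $t\geq1$.
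\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $k$ is finite, and let $k_\infty$ be its $\bZ_q$-extension for a prime $q$ invertible on $\cF$. A class which lifts over $k_\infty$ lifts over a finite subextension, and then over $k$ by the trace. So we may assume that $k$ is infinite. Recall that units lift along surjections of semilocal rings.

(1) The case $t=0$ follows from Proposition \ref{symbols} for $C'$. The case $t\geq1$ holds because $\lambda^n_{Z,r}\to\lambda^n_{Z',r}$ is surjective and $\operatorname{cd}_pC\leq1$.

(2) Let $\Gamma=\operatorname{Gal}(k(\mu_m)/k)$ and $N=\mu_m^{\otimes(n-t)}$. Choose an exact sequence
\[
0\to Q\to P\to N\to0,
\]
where $P$ is a permutation $\Gamma$-lattice and $P^H\to N^H$ is onto for all subgroups $H$. Then $\HO^1(H,Q)=0$ for all $H$. As $\Gamma$ is cyclic, $Q$ is a direct summand of a permutation lattice, by the theorem of Endo--Miyata \cite[Proposition 2]{CS1}.

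For a lattice $L$ and $m'\in\{m,m^2\}$ put $L_{m'}=L\otimes\mu_{m'}^{\otimes t}$. For any semilocal $k$-algebra, $\HO^t_{\et}(-,\mu_{m'}^{\otimes t})$ is generated by symbols of units (\cite[Theorem 7.8]{Ke} together with \cite{V}). By Shapiro's lemma, the maps
\begin{equation}\label{two}
\HO^t_{\et}(C,P_m)\to\HO^t_{\et}(C',P_m),\qquad\HO^t_{\et}(C',Q_{m^2})\to\HO^t_{\et}(C',Q_m)
\end{equation}
are therefore surjective. In particular the map $\iota:\HO^{t+1}_{\et}(C',Q_m)\to\HO^{t+1}_{\et}(C',Q_{m^2})$ induced by multiplication by $m$ is injective.

Let $\delta_{m'}:\HO^t_{\et}(C',\cF)\to\HO^{t+1}_{\et}(C',Q_{m'})$ be the boundary map of
\[
0\to Q_{m'}\to(P/m'Q)\otimes\bZ_\ell(t)\to\cF\to0.
\]
We have $\iota\delta_m=m\delta_{m^2}=0$, so $\delta_m=0$. The map $(P/mQ)\otimes\bZ_\ell(t)\to\cF$ factors through $P_m$. Hence $\HO^t_{\et}(C',P_m)\to\HO^t_{\et}(C',\cF)$ is surjective, and we conclude by the first surjection in (\ref{two}).
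\end{proof}

\subsection{Equi-characteristic cases}\label{equi}

\begin{proof}[Proof of Theorem \ref{Dthm}]
(1) A finite algebra over a henselian local ring is a product of henselian local rings, and its cohomology with coefficients in $M$ is that of its closed points. So the hypothesis of Proposition \ref{crit} holds for all $u$, and Theorem \ref{C} applies.

(2) For $u\geq2$ the complex (\ref{cech}) is exact by Propositions \ref{crit} and \ref{lift}(2) if $\ell\neq\operatorname{char}k$, and it is zero if $\ell=\operatorname{char}k$. For $u=0$ its terms are finite. By Theorem \ref{C}, only the case $u=1$ remains.

In (\ref{coniv}), the rows $u<0$ vanish. For $u\geq2$ we have $E_2^{s,u}=0$ when $s>0$, and $\HO^u_{\et}(A,M)\simeq E_2^{0,u}$. So no non-zero differential leaves these rows, and $E_\infty^{s,u}=0$ whenever $s>0$ and $s+u\geq2$. It follows that $d_2:E_2^{s,1}\to E_2^{s+2,0}$ is bijective for $s\geq1$, and that
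\[
0\to E_2^{1,0}\to\HO^1_{\et}(A,M)\to E_2^{0,1}\to E_2^{2,0}\to0
\]
is exact. This gives the isomorphisms for all $s\geq-1$.
\end{proof}

\begin{rem}\label{constant}
Let $Y$ be a simple normal crossing variety, $A=\mathcal O_{Y,y}$ and $M$ constant. Let $I$ be the set of components through $y$. Then $A_j$ is a product of local rings indexed by $I^{j+1}$. So (\ref{cech}) for $u=0$ is the exact complex $M\to\Map(I^{\bullet+1},M)$, and $\D^{s,0}(A,M)=0$ for all $s$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{B}]
Condition (a) passes to every $Y'$. It implies (b) by Theorem \ref{C} and Propositions \ref{crit} and \ref{lift}(1). It then implies (c), by Remark \ref{CMrem}(2) for $n\geq1$ and by Theorem \ref{Dthm}(1) for $n=0$.

Assume (b) or (c). In both cases the conjecture holds for $\lambda^1_1$ over all henselian local rings of all $Y'$. Put $\cF=\Omega^1_{\log}$. We prove two claims, which together give the converse.

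\emph{Claim 1: $Y$ is Cohen--Macaulay.} Otherwise, take a chart and a face $\sigma$ violating (\ref{reisner}) for $\ell=p$, with $\sigma$ maximal. Put $c=d-|\sigma|$. By (\ref{nerve}), $\HO^j(K^\bullet_\sigma\otimes\bF_p)\neq0$ for some $j<c$. Let $\eta\in U\times\bA^1$ lie over the generic point of $\bA^\sigma\times\bA^1$, and let $A$ be the henselian local ring at $\eta$. It has dimension $c$.

Consider the summands of (\ref{graded}) on $\spec A$, which are indexed by the faces $\tau\supset\sigma$. For $\tau\neq\sigma$, the summand is quasi-isomorphic to a sum of copies of $\cF$ on a regular subscheme of codimension $d-|\tau|$, placed in degree $d-|\tau|$. So its local cohomology at a point $x$ vanishes in degrees $<\dim A_x$. The summand for $\sigma$ is a subcomplex of $\cG^\bullet$ supported at $\eta$. Hence the Cousin complex of $\lambda^1_1$ for $u=j-c$ has only one term, namely $\HO^j_{\et}(\eta,\cF\otimes K^\bullet_\sigma)$. This group contains
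\[
\HO^0_{\et}(\eta,\cF)\otimes\HO^j(K^\bullet_\sigma\otimes\bF_p),
\]
which is non-zero because $d\log z\neq0$ for the coordinate $z$ of $\bA^1$. This is a contradiction.

\emph{Claim 2: if $Y$ is a normal crossing variety, it is $p$-tame.} Otherwise, after an \'etale base change, $G_y\simeq\bZ/p$ for some $y$. After passing to an \'etale neighborhood of $y$, there is an \'etale $\bZ/p$-covering $Y''\to Y$ with $Y''$ simple and with a single point $y''$ over $y$.

Take an orbit of $p$ components of $Y''$ through $y''$. Their intersection is smooth, and the generic point of its component through $y''$ is fixed by $\bZ/p$. The image $\xi\in Y$ of this point has exactly $p$ branches. The fiber of $Y_0$ over $\xi$ is the spectrum of a cyclic extension $\kappa'$ of $\kappa=\kappa(\xi)$ of degree $p$.

Let $A$ be the henselian local ring of $Y\times\bA^1$ at the generic point $\eta$ of $\xi\times\bA^1$. Its residue field is $\kappa(z)$, and $A_0$ is henselian local with residue field $\kappa'(z)$. So the character $\chi\in\HO^1_{\et}(A,\bZ/p)$ of $\kappa'/\kappa$ vanishes on $A_0$. Hence $\chi\cup d\log z\in\HO^1_{\et}(A,\lambda^1_1)$ is generically zero.

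On the other hand, $\eta$ is the generic point of a smooth subvariety, so this class can be restricted to $\eta$. The result is the class of the cyclic algebra $(\chi,z)$ in $\HO^1_{\et}(\eta,\Omega^1_{\log})=\operatorname{Br}(\kappa(z))[p]$. It is non-zero, since norms from $\kappa'(z)$ have $z$-adic valuation divisible by $p$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $n\geq1$ apply Theorem \ref{B}. For $n=0$ apply Theorem \ref{Dthm}(2) and Remark \ref{constant}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Sufficiency follows from Theorem \ref{Dthm}(2) and Remark \ref{constant}, applied to the primary parts of $M=\mu_l^{\otimes n}$.

For necessity, let $F/k$ be finitely generated and separable. Write $F$ as the function field of a smooth hypersurface $f=0$ in an open subset $X$ of an affine space. Let $R$ be the local ring of $X$ at the generic point of this hypersurface. The subvariety $z(z-f)=0$ of $X\times\bA^1$ is a simple normal crossing variety with local ring $A=R\times_FR$. In the Mayer--Vietoris sequence
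\[
\HO^t_{\et}(R,M)^{\oplus2}\to\HO^t_{\et}(F,M)\to\HO^{t+1}_{\et}(A,M)\to\HO^{t+1}_{\et}(R,M)^{\oplus2}
\]
the last map is injective by hypothesis. So $\HO^t_{\et}(R,M)\to\HO^t_{\et}(F,M)$ is surjective. Taking $t=0$ and $F=k(\mu_l)$ shows that $M$ is constant.

It remains to prove cyclicity, and we may assume $\operatorname{char}k=0$. The group $G=\bZ/2^v$ is a direct summand of $M$. Let $V$ be its regular representation, $V^\circ$ the locus where the action is free, and $F=k(V)^G$. By the case $t=1$, the generic $G$-torsor $T$ over $F$ lifts to a torsor $\widetilde T$ over $R$. The equivariant map $T\to V$ is given by one function on $T$, so it extends to $\widetilde T$. The extension lands in $V^\circ$, because the closed points of $\widetilde T$ lie in $T$.

Thus the generic point of $V^\circ/G$ factors through $\spec R$, which means that $F$ is retract rational over $k$. By Saltman's theorem (\cite[Theorem 4.12]{Sal}, see also \cite{Ka}), this holds only if $k(\mu_{2^v})/k$ is cyclic.
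\end{proof}

\begin{rem}
(1) The restriction $n\geq1$ in the semilocal statements is needed. Let $A$ be the semilocal ring of two smooth curves at two points where they cross. Gluing trivial torsors on the two curves gives a non-trivial $\bZ/p$-torsor over $A$ which is generically trivial.

(2) Theorem \ref{B} does not extend to all Cohen--Macaulay singularities. Let $(A,\mathfrak m)$ be the henselian local ring at the vertex of the cone over an ordinary plane cubic $E$ over $\overline{\bF}_p$. By the Artin--Schreier sequence, $\HO^2_{\mathfrak m}(A_{\et},\bZ/p)$ contains the Frobenius invariants of $\HO^1(E,\mathcal O_E)$. But $\HO^1_x(A_{\et},\bZ/p)=0$ at the points of codimension one. So $\D^{2,0}(A,\bZ/p)\neq0$.
\end{rem}

\subsection{Mixed characteristic case}\label{mixed}

Keep the notation of Theorem \ref{Fthm}. Let $i$ and $j$ be the inclusions of the special and generic fibers, and put $M^q_r=i^*R^qj_*\mu_{p^r}^{\otimes q}$. Let $\omega^\bullet$ be the logarithmic de Rham complex of $Y$, with cycles $\mathcal Z^\bullet$ and boundaries $\mathcal B^\bullet$. Its terms are locally free, and the Cartier operator gives $\mathcal Z^t/\mathcal B^t\simeq\omega^t$.

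We use the following results of Bloch--Kato, Hyodo and Sato for $q\geq1$ (\cite{BK}, \cite{Hy}, \cite[Theorems 3.3 and 3.4]{Sa3}). The sheaf $M^q_r$ is generated by symbols. There are subsheaves $U^1\subset FM\subset M_1^q$ with
\[
FM/U^1\simeq\lambda^q_{Y,1},\qquad M^q_1/FM\simeq\nu^{q-1}_{Y,1}.
\]
Here $\nu^{t}_{Y,r}$ is the kernel of the residue map on $\bigoplus_{x\in Y^{(0)}}i_{x*}W_r\Omega^t_{x,\log}$, and the second isomorphism is induced by the tame symbol. Finally, $U^1$ has a finite filtration with quotients of the form $\omega^t/\mathcal B^t$ or $\omega^t/\mathcal Z^t$.

\begin{proof}[Proof of Theorem \ref{Fthm}]
Call a $p$-primary torsion sheaf $\cG$ on $Y_{\et}$ \emph{good} if $\epsilon_*\cG$ and $R^1\epsilon_*\cG$ are Cohen--Macaulay. The higher $R^u\epsilon_*\cG$ vanish. By Remark \ref{CMrem}(1), the sheaves $\lambda^t_{Y,r}$ are good by Theorem \ref{A}. So are the sheaves $\nu^t_{Y,r}$, since they satisfy the Gersten-type conjecture over the local rings of $Y$ \cite[Theorem 1.1]{Sak2}.

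Let $0\to\cG'\to\cG\to\cG''\to0$ be exact with $\cG'$ and $\cG''$ good. Then $\cG$ is good provided that
\begin{equation}\label{gen}
\HO^0_{\et}(\eta,\cG)\to\HO^0_{\et}(\eta,\cG'')\text{ is surjective for all }\eta\in Y^{(0)}.
\end{equation}
Indeed, the boundary map $\epsilon_*\cG''\to R^1\epsilon_*\cG'$ is then generically zero. It vanishes because a Cohen--Macaulay sheaf has no non-zero section with nowhere dense support.

The Zariski sheaves $\omega^t$ are Cohen--Macaulay, and so is the kernel of any surjection of Cohen--Macaulay sheaves. Descending induction on $t$, using $\omega^t/\mathcal Z^t\simeq\mathcal B^{t+1}$ and the Cartier isomorphism, shows that $\mathcal Z^t$ and $\mathcal B^t$ are Cohen--Macaulay. Hence so are $\omega^t/\mathcal Z^t$ and $\omega^t/\mathcal B^t$, the latter being an extension of $\mathcal B^{t+1}$ by $\omega^t$. These sheaves are coherent through Frobenius, so their $R^1\epsilon_*$ vanishes. Thus $U^1$ and $FM$ are good.

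The map $M^q_1\to\nu^{q-1}_{Y,1}$ satisfies (\ref{gen}). Indeed, by \cite[Theorem 2.1]{BK} the target is generated at $\eta$ by the images of symbols $\{\pi,u_1,\dots,u_{q-1}\}$, with $\pi$ a prime element of $B$. So $M^q_1$ is good.

Since $B$ contains the $p^r$-th roots of unity and the maps $M^t_r\to M^t_1$ are surjective for all $t$, the sequence
\[
0\to M^q_{r-1}\to M^q_r\to M^q_1\to0
\]
is exact. It satisfies (\ref{gen}): as $\operatorname{cd}_p\kappa(\eta)\leq1$, the group $\HO^0_{\et}(\eta,M_1^q)$ is a quotient of $\HO^q_{\et}(\operatorname{Frac}\mathcal O^h_{\mathfrak X,\eta},\mu_p^{\otimes q})$, which is generated by symbols \cite[Theorem 5.12]{BK}. By induction on $r$, $M^q_r$ is good.

Put $\mathcal K=Ri^!\mathfrak T_r(n)$. The defining triangle
\[
i_*\nu^{n-1}_{Y,r}[-n-1]\to\mathfrak T_r(n)\to\tau_{\leq n}Rj_*\mu_{p^r}^{\otimes n}\to i_*\nu^{n-1}_{Y,r}[-n]
\]
(with $\nu^{-1}_{Y,r}=0$) shows that the cohomology sheaves of $\mathcal K$ are $\nu^{n-1}_{Y,r}$ in degree $n+1$ and $M^t_r$ in degree $t+1$ for $t>n$. All of them are good. So $R^q\epsilon_*\mathcal K$, which is an extension of $\epsilon_*\mathcal H^q(\mathcal K)$ by $R^1\epsilon_*\mathcal H^{q-1}(\mathcal K)$, is Cohen--Macaulay. The sequence in the theorem is the Cousin complex of $\mathcal K$ over $Z$, and it is exact by Remark \ref{CMrem}(1).
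\end{proof}

\subsection{Questions}

Our arguments do not settle the following points.

\begin{Qu}
Which coordinate crossing varieties that are neither normal crossing nor $p$-tame satisfy conditions (b) and (c) of Theorem \ref{B}? By Claim 1 they must be Cohen--Macaulay.
\end{Qu}

\begin{Qu}
Does Theorem \ref{Fthm} hold when $B$ does not contain the $p^r$-th roots of unity?
\end{Qu}

\end{document}
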